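\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}

\title{Full Acceleration from Strong Convexity in the Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In empirical risk minimization of linear predictors, strong convexity may come from the data instead of the regularizer. Wang and Xiao (2017) proved that the Chambolle--Pock method and its randomized version SPDC then converge linearly, but their rates lose the acceleration when the loss is well conditioned. We prove that both methods, with the same parameters, are fully accelerated in every regime. The result holds for the last iterate and any convex regularizer, and quadratic growth can replace strong convexity. We then give a dual-free algorithm that improves on the standard accelerated complexity $O((n+\sqrt{n\kappa})\log(1/\epsilon))$. After a one-time estimation of leverage scores, it needs $O((n+\sqrt{ndq}+\sqrt{d\kappa})\log(1/\epsilon))$ row operations for $n$ samples in dimension $d$, where $q$ and $\kappa$ are the condition numbers of the loss and of the problem.
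\end{abstract}

\section{Introduction}

Given nonzero feature vectors $a_1,\dots,a_n\in\R^d$, losses $\phi_i:\R\to\R$ and a regularizer $g$, regularized empirical risk minimization (ERM) is the problem
\begin{equation}\label{eq:erm}
\min_{x\in\R^d}\ P(x)=\frac1n\sum_{i=1}^n\phi_i(a_i^\top x)+g(x).
\end{equation}
We write $A$ for the matrix with rows $a_i^\top$, $P^\star$ for the optimal value, and $\dist(x)$ for the Euclidean distance from $x$ to the set of minimizers.

\begin{assump}\label{as:erm}
Problem \eqref{eq:erm} has the following properties.
\begin{itemize}\itemsep0pt
\item The losses are $1/\gamma$-smooth and $\delta$-strongly convex, with $\gamma>0$ and $\delta\ge0$.
\item The function $g:\R^d\to\R\cup\{+\infty\}$ is proper, closed and convex.
\item A minimizer exists, and $P(x)-P^\star\ge\frac\nu2\dist(x)^2$ for some $\nu>0$ and all $x$.
\end{itemize}
\end{assump}

\citet{WX} assume that $g$ is $\lambda$-strongly convex and that $\lambda+\delta\mu^2>0$, where $\mu^2=\lambda_{\min}(A^\top A)$. This gives the last condition with $\nu=\lambda+\delta\mu^2/n$. Quadratic growth is weaker and allows many minimizers. It holds, for example, for least squares over a polyhedron, whatever the rank of $A$ \citep{NNG}. We set
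\[
R=\max_i\|a_i\|,\qquad \kappa=\frac{R^2}{\gamma\nu},\qquad q=\frac1{\gamma\delta}\in[1,\infty].
\]
We count \emph{row operations}. Each consists of $O(d)$ arithmetic, one derivative or proximal mapping of a loss, and one proximal mapping of $g$. Complexities quoted in the discussion omit the factor $\log(1/\epsilon)$.

Primal methods such as proximal SVRG \citep{XZ} have complexity $O(n+\kappa)$. So do dual methods such as SDCA \citep{SZ}, provided that $g$ supplies the strong convexity. Acceleration gives $O(n+\sqrt{n\kappa})$ \citep{AZ}, and restarts extend this bound to quadratic growth \citep{LLZ}. For a deterministic momentum method, \citet{ADLR} obtain acceleration under quadratic growth without restarts.

The primal-dual method of \citet{CP} and its randomized version SPDC \citep{ZX} are accelerated when $g$ is strongly convex. \citet{WX} showed that they also benefit from $\delta\mu^2$. For $\lambda=0$, however, their bound for SPDC is of order
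\[
n+\sqrt{n\kappa}+\kappa/q,
\]
which for least squares is no better than that of SVRG. Their batch bound has the same defect, and they suggested on experimental grounds that the theory could be improved. Later work proved contractivity of the batch method \citep{DBGLD} and linear convergence under primal-dual error bounds \citep{AFC,Fercoq}. Accelerated rates were obtained for other saddle point algorithms with smooth $g$ \citep{KGR,KB}. We know of no analysis that removes the term $\kappa/q$ for the original methods under the assumptions of Wang and Xiao.

The bound $n+\sqrt{n\kappa}$ is essentially optimal for general finite sums in high dimension \citep{LZ,WS}, but not for linear predictors with $n\gg d$. For $g=0$, \citet{AKKLNS} obtain
\begin{equation}\label{eq:agarwal}
\widetilde O\bigl(n+dq^{5/2}+q\sqrt{d\kappa}\bigr)
\end{equation}
by leverage score sampling. They ask for a better dependence on $q$ and for a wider class of problems. Also for $g=0$, \citet{CDF} extend the accelerated stochastic gradient method of \citet{JKKNS} to nonquadratic losses in the streaming model. Their sample complexity is at best $\widetilde O(dq^2+\sqrt{d\kappa})$, plus terms polynomial in $1/\epsilon$.

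In this paper we first remove the term $\kappa/q$ (Theorems \ref{thm:batch} and \ref{thm:spdc}). For all step sizes in the usual range, both primal-dual methods obey, up to absolute constants, the bound that would hold if $g$ itself were $\nu$-strongly convex. They need no restart or averaging.

We then give a dual-free algorithm with complexity
\begin{equation}\label{eq:new}
O\Bigl(n+\sqrt{n\min\{\kappa,\,dq\}}+\sqrt{\min\{n,d\}\,\kappa}\Bigr)
\end{equation}
for every $g$, once leverage scores have been estimated (Theorem \ref{thm:df}). This is never worse than $O(n+\sqrt{n\kappa})$, and it is of smaller order when $n\gg d$ and $\kappa\gg n+dq$. It also improves \eqref{eq:agarwal} by powers of $q$.

\section{Batch primal-dual algorithm}\label{sec:batch}

We begin with the deterministic problem
\begin{equation}\label{eq:batch}
\min_{x\in\R^d}\ P(x)=f(Ax)+g(x).
\end{equation}
In this section the constants $\gamma$ and $\delta$ refer to $f$, and $L=\|A\|$.

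\begin{assump}\label{as:batch}
The function $f$ is convex and $1/\gamma$-smooth, and $g$ and $P$ satisfy the last two conditions of Assumption \ref{as:erm}.
\end{assump}

Algorithm \ref{alg:bpd} is the method of \citet{CP} for the saddle function $g(x)+\ip{y}{Ax}-f^*(y)$, where $f^*$ is the conjugate of $f$. The dual solution $y^\star=\nabla f(Ax^\star)$ is the same for all minimizers $x^\star$; see Appendix \ref{app:common}.

\begin{algorithm}[ht]
\caption{Batch primal-dual method (BPD)}\label{alg:bpd}
\begin{algorithmic}
\REQUIRE $\tau,\sigma,\theta$ and $(x_0,y_0)$; set $x_{-1}=x_0$
\FOR{$t=0,1,2,\dots$}
\STATE $\tilde x_t=x_t+\theta(x_t-x_{t-1})$
\STATE $y_{t+1}=\prox_{\sigma f^*}(y_t+\sigma A\tilde x_t)$
\STATE $x_{t+1}=\prox_{\tau g}(x_t-\tau A^\top y_{t+1})$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:batch}
Under Assumption \ref{as:batch}, run Algorithm \ref{alg:bpd} with $\tau,\sigma>0$, $\tau\sigma L^2\le1$ and $\frac1{1+\gamma\sigma/2}\le\theta\le1$. Let
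\[
T=1500\Bigl(1+\frac1{\gamma\sigma}+\frac1{\nu\tau}\Bigr),\qquad
C=\frac{\dist(x_0)^2}{2\tau}+\Bigl(\frac1{2\sigma}+\frac\gamma4\Bigr)\|y_0-y^\star\|^2 .
\]
Then for all $t\ge0$,
\begin{align*}
\frac1{2\tau}\dist(x_t)^2+\frac\gamma4\|y_t-y^\star\|^2&\le 6e^{-t/T}C,\\
P(x_{t+1})-P^\star&\le6\Bigl(1+\frac1{\gamma\sigma}\Bigr)e^{-t/T}C .
\end{align*}
\end{theorem}

The proof is in Appendices \ref{app:basic}--\ref{app:main}. It compares the iterate with a moving average of past iterates. The average has a small objective gap, so quadratic growth puts it near the solution set. The comparison then shows that the iterate stays near the average.

Theorem 1 of \citet{WX} uses $\nu=\lambda+\delta\mu^2$, $\tau=\frac1L\sqrt{\gamma/\nu}$, $\sigma=\frac1L\sqrt{\nu/\gamma}$, and a value of $\theta$ in the range above. For these parameters
\[
T=1500\bigl(1+2L/\sqrt{\gamma\nu}\bigr),
\]
which is the order achieved by the accelerated gradient method \citep{Nesterov}.

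\paragraph{The case $\lambda>0$ and $\delta\mu^2=0$.}
We recover the known accelerated rate, with a larger constant.

\paragraph{The case $\lambda=0$ and $\delta\mu^2>0$.}
The contraction factor $\theta_x$ of Wang and Xiao satisfies
\[
\frac1{1-\theta_x}=\frac{2L}{\mu\sqrt{\gamma\delta}}+\frac{L^2}{\mu^2}.
\]
Theorem \ref{thm:batch} removes the second term. For least squares with any convex penalty or constraint, the bound drops from $O(L^2/\mu^2)$ to $O(L/\mu)$.

\paragraph{The case $\lambda=\delta\mu^2=0$.}
The earlier theorem does not apply. Theorem \ref{thm:batch} still gives the accelerated rate whenever $P$ grows quadratically.

\section{Randomized primal-dual algorithm}\label{sec:spdc}

We return to problem \eqref{eq:erm}, whose dual solution is $y_i^\star=\phi_i'(a_i^\top x^\star)$. Algorithm \ref{alg:spdc} is the method of \citet{ZX}.

\begin{algorithm}[ht]
\caption{Stochastic primal-dual coordinate method (SPDC)}\label{alg:spdc}
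\begin{algorithmic}
\REQUIRE $\tau,\sigma,\theta$ and $(x_0,y_0)$; set $x_{-1}=x_0$ and $u_0=A^\top y_0/n$
\FOR{$t=0,1,2,\dots$}
\STATE $\tilde x_t=x_t+\theta(x_t-x_{t-1})$; draw $k$ uniformly from $\{1,\dots,n\}$
\STATE $y_{t+1,k}=\prox_{\sigma\phi_k^*}(y_{t,k}+\sigma a_k^\top\tilde x_t)$, and $y_{t+1,i}=y_{t,i}$ for $i\ne k$
\STATE $\zeta_t=(y_{t+1,k}-y_{t,k})a_k$
\STATE $x_{t+1}=\prox_{\tau g}(x_t-\tau(u_t+\zeta_t))$, \quad $u_{t+1}=u_t+\zeta_t/n$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:spdc}
Under Assumption \ref{as:erm}, run Algorithm \ref{alg:spdc} with $\tau,\sigma>0$, $\tau\sigma R^2\le\frac1{16}$ and
$\frac{1+(1-1/n)\gamma\sigma/2}{1+\gamma\sigma/2}\le\theta\le1$. Define $C$ as in Theorem \ref{thm:batch} and let
\[
T=1500\Bigl(n+\frac n{\gamma\sigma}+\frac1{\nu\tau}\Bigr).
\]
Then for all $t\ge0$,
\begin{align*}
\E\Bigl[\frac1{2\tau}\dist(x_t)^2+\frac\gamma4\|y_t-y^\star\|^2\Bigr]&\le6e^{-t/T}C,\\
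\E P(x_{t+1})-P^\star&\le6\Bigl(1+\frac1{\gamma\sigma}\Bigr)e^{-t/T}C .
\end{align*}
\end{theorem}

This is proved together with Theorem \ref{thm:batch}. The parameters in Theorem 2 of \citet{WX} are admissible. Their step sizes are $\tau=\frac1{4R}\sqrt{\gamma/(n\nu)}$ and $\sigma=\frac1{4R}\sqrt{n\nu/\gamma}$, which give
\[
T=1500\bigl(n+8\sqrt{n\kappa}\bigr).
\]

\paragraph{The case $\lambda=0$ and $\delta\mu^2>0$.}
The earlier rate has $1/(1-\theta_x)=8\sqrt{n\kappa}+128\kappa/q$. Again the second term disappears. For least squares, $O(n+nR^2/\mu^2)$ becomes $O(n+nR/\mu)$.

\paragraph{The case of an inaccurate $\nu$.}
If the step sizes are computed from an estimate $\hat\nu$, the term $8\sqrt{n\kappa}$ becomes $4\sqrt{n\kappa}\,(\sqrt{\hat\nu/\nu}+\sqrt{\nu/\hat\nu})$. An error in either direction costs only its square root.

\section{A faster dual-free algorithm}\label{sec:df}

So far the curvature supplied by the data has been summarized by the single number $\nu$. In fact $P$ grows quadratically in the larger norm $\|x\|_Q=(x^\top Qx)^{1/2}$, where
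\[
Q=\nu I+\delta H,\qquad H=A^\top A/n .
\]
We now use this norm without forming or factoring $Q$. The algorithm is dual-free: it evaluates $\phi_i'$ and never the proximal mapping of $\phi_i^*$.

It takes as input scores $\ell_i$ with
\begin{equation}\label{eq:scores}
a_i^\top Q^{-1}a_i\le\ell_i\le\|a_i\|^2/\nu .
\end{equation}
Let $\bar\ell=\frac1n\sum_i\ell_i$, and define
\[
\tilde d=\delta\bar\ell,\qquad\tilde\kappa=\frac{\bar\ell}\gamma,\qquad
\bar\kappa=\frac{\tr H}{\gamma\nu},\qquad
\pi_i=\frac1{2n}\Bigl(\frac{\ell_i}{\bar\ell}+\frac{\|a_i\|^2}{\tr H}\Bigr).
\]
Then $\pi$ is a probability vector, $\tilde\kappa\le\bar\kappa\le\kappa$, and $\tilde d=\gamma\delta\tilde\kappa$. For the smallest admissible scores, $\tilde d=\tr(\delta HQ^{-1})\le\mathrm{rank}(A)$.

The algorithm has an accelerated outer loop in the norm $\|\cdot\|_Q$ and a stochastic inner loop for its proximal step. \citet{CDF} use such a two-level design for unregularized streaming problems, and \citet{LFY} study inexact preconditioning of variance-reduced methods. Our inner loop admits a nonsmooth $g$, and its errors telescope, so no logarithmic factor is lost. The parameters are
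\begin{equation}\label{eq:params}
\begin{gathered}
m=1+2\tilde d,\qquad M=1+3\gamma\delta\bar\kappa,\qquad K=\lceil24\sqrt{mM}\rceil,\\
\beta=\frac1K,\qquad\omega=\frac{12m}K,\qquad h=\frac1{\nu K},\qquad
\eta=\min\Bigl\{\frac12,\frac Kn\Bigr\},\qquad
\alpha=\min\Bigl\{\frac12,\sqrt{\frac{\min\{m,\eta K\}}{72\tilde\kappa}}\Bigr\}.
\end{gathered}
\end{equation}

\subsection{The inner loop}

Algorithm \ref{alg:inner} replaces the minimization of $\alpha(g(\cdot)+\ip\xi\cdot)+\frac12\|\cdot-c\|_Q^2$. The vector $w_j$ is a dual variable for the quadratic term. It is updated by a sampled form of the dual-free step of \citet{LZ}. The term $\omega G_j$ plays the role of $\zeta_t$ in SPDC, with a weight chosen to offset the sampling noise. The iterate $x$ is carried from one call to the next, as in gradient sliding \citep{Lan}. The center $c$ moves by an extragradient correction in the manner of \citet{SS}.

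\begin{algorithm}[ht]
\caption{$\mathrm{Inner}(\xi,c,x)$}\label{alg:inner}
\begin{algorithmic}
\STATE $x_0=x$, \quad $w_0=r_0=0$
\FOR{$j=0,\dots,K-1$}
\STATE draw $i\sim\pi$; set $e_j=x_j-c$ and $G_j=\nu e_j+\frac\delta{n\pi_i}(a_i^\top e_j)a_i$
\STATE $w_{j+1}=(1-\beta)w_j+\beta G_j$, \quad $r_{j+1}=(1-\beta)r_j+\beta e_j$
\STATE $x_{j+1}=\prox_{h\alpha g}\bigl(x_j-h(\alpha\xi+w_{j+1}+\omega G_j)\bigr)$
\ENDFOR
\RETURN $\hat x=\beta\sum_{j=1}^Kx_j$, \quad $c^+=c+\frac\beta{12}\sum_{j=0}^{K-1}(r_{j+1}+\omega e_j)$, \quad $x^+=x_K$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:inner}
Fix $\xi,c,x\in\R^d$ and $p\in\mathrm{dom}\,g$, and let $\Omega(c,x)=6\|c-p\|_Q^2+\frac\nu2\|x-p\|^2$. The output of Algorithm \ref{alg:inner} satisfies
\[
\alpha\,\E\bigl[g(\hat x)-g(p)+\ip\xi{\hat x-p}\bigr]+\frac1{24}\E\|\hat x-c\|_Q^2
\le\Omega(c,x)-\E\,\Omega(c^+,x^+).
\]
\end{lemma}

The proof is in Appendix \ref{app:inner}. The inequality has the form satisfied by an exact proximal step in the norm $\|\cdot\|_Q$.

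\subsection{The outer loop}

Algorithm \ref{alg:outer} is a minibatch version of Katyusha \citep{AZ} with the random snapshots of \citet{KHR}, in which Algorithm \ref{alg:inner} performs the proximal step. We write $F(x)=\frac1n\sum_i\phi_i(a_i^\top x)$. All random draws are independent.

\begin{algorithm}[ht]
\caption{$\mathrm{Stage}(x^{\rm in})$}\label{alg:outer}
\begin{algorithmic}
\STATE $x=c=z=\bar x_0=x^{\rm in}$, \quad $N=\lceil54/\alpha\rceil$; compute $\nabla F(z)$
\FOR{$t=0,\dots,N-1$}
\STATE $v=\alpha c+\eta z+(1-\alpha-\eta)\bar x_t$; draw a list $B$ of $K$ indices from $\pi$
\STATE $\xi=\nabla F(z)+\frac1K\sum_{i\in B}\frac1{n\pi_i}\bigl(\phi_i'(a_i^\top v)-\phi_i'(a_i^\top z)\bigr)a_i$
\STATE $(\hat x,c,x)\leftarrow\mathrm{Inner}(\xi,c,x)$
\STATE $\bar x_{t+1}=\alpha\hat x+\eta z+(1-\alpha-\eta)\bar x_t$
\STATE with probability $\eta$, set $z\leftarrow\bar x_t$ and recompute $\nabla F(z)$
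\ENDFOR
\RETURN $\frac1N\sum_{t=0}^{N-1}\bar x_t$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:df}
Let Assumption \ref{as:erm} and \eqref{eq:scores} hold, and use the parameters \eqref{eq:params}. Let $x^{(0)}\in\mathrm{dom}\,g$ and $x^{(k+1)}=\mathrm{Stage}(x^{(k)})$. Then
\[
\E P(x^{(k)})-P^\star\le2^{-k}\bigl(P(x^{(0)})-P^\star\bigr).
\]
The expected number of row operations per stage is at most an absolute constant times
\[
n+\sqrt{n\tilde\kappa}+\sqrt{\tilde d\,\bar\kappa}.
\]
\end{theorem}

The proof is in Appendix \ref{app:outer}.

\paragraph{Computing the scores.}
If $\delta=0$, then $\ell_i=\|a_i\|^2/\nu$ and $\tilde d=0$. If $\delta>0$, we use the regression algorithm and the procedure \texttt{ComputeLS} of \citet[Section 4 of the arXiv version]{AKKLNS}. For an $n'\times d$ matrix $A'$ of full column rank with leverage scores $s_i$, they compute with high probability numbers $\hat s_i\in[s_i,2s_i+1/n']$ in $\widetilde O(n'+\sqrt{d\kappa'})$ row operations. Here $\kappa'=\tr(A'^\top A')/\lambda_{\min}(A'^\top A')$.

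Let $A'$ be $A$ stacked on $\sqrt{n\nu/\delta}\,I$. Then $s_i=\frac\delta na_i^\top Q^{-1}a_i$ for $i\le n$, and $\kappa'\le d+\kappa/q$. The scores $\ell_i=\min\{n\hat s_i/\delta,\|a_i\|^2/\nu\}$ satisfy \eqref{eq:scores} and give
\[
\tilde d\le3\min\{n,d\},\qquad\tilde\kappa\le\min\{\kappa,3dq\}.
\]
This yields \eqref{eq:new}. The preprocessing costs $\widetilde O(n+d+\sqrt{d\kappa/q})$ and does not depend on $\epsilon$.

\paragraph{The case $q=O(1)$.}
The complexity is $O(n+\sqrt{d\kappa})$. The bound known for unconstrained least squares thus holds for every convex regularizer and under quadratic growth, with logarithmic overhead only in the preprocessing.

\paragraph{The case of large $q$.}
Since $\sqrt{ndq}\le n+dq$, the complexity is $O(n+dq+\sqrt{d\kappa})$. This saves factors $q^{3/2}$ and $q$ in the last two terms of \eqref{eq:agarwal}. For example, take $n=d^2$, $q=d$ and $\kappa=d^3$. A stage then costs $O(d^2)$, a constant number of passes over the data. By comparison, $\sqrt{n\kappa}=d^{5/2}$, while \eqref{eq:agarwal} and the term $dq^2$ of \citet{CDF} are at least $d^3$.

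These comparisons concern methods that do not factor matrices, and they treat rows as dense. The result of \citet{AKKLNS} also has a finer form for sparse rows and uneven row norms, which Theorem \ref{thm:df} does not reproduce.

\section{Conclusions}

The loss of acceleration in Theorems 1 and 2 of \citet{WX} comes from the analysis. BPD and SPDC are fully accelerated under quadratic growth alone. When $n\gg d$, the curvature supplied by the data can be used further to go below $n+\sqrt{n\kappa}$, for any convex regularizer.

Our constants are large and have not been optimized, and we report no experiments. We have not sharpened the analysis of the two dual-free iterations of Wang and Xiao, since Theorem \ref{thm:df} concerns a different algorithm. Nor do we analyze their heuristics for tuning the parameters.

\appendix
\bigskip\noindent
Appendix \ref{app:basic} proves a lemma on moving comparison points. Appendix \ref{app:common} applies it to BPD and SPDC together, and Appendix \ref{app:main} deduces Theorems \ref{thm:batch} and \ref{thm:spdc}. Appendices \ref{app:inner} and \ref{app:outer} prove Lemma \ref{lem:inner} and Theorem \ref{thm:df}; they use only the notation of Section \ref{sec:df}. Every random variable below takes finitely many values.

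We use the standard three-point inequality. If $x^+=\prox_{\tau g}(x-\tau\xi)$, then for all $p\in\mathrm{dom}\,g$,
\begin{equation}\label{eq:three}
g(x^+)-g(p)+\ip\xi{x^+-p}\le\frac1{2\tau}\bigl(\|x-p\|^2-\|x^+-p\|^2-\|x^+-x\|^2\bigr).
\end{equation}

\section{A basic lemma}\label{app:basic}

Testing an inequality at an average of past iterates is a known device. It appears in the last-iterate analysis of subgradient methods \citep{ZG} and underlies the multipliers of \citet{ZF}. We need the following form, in which $\E_t$ is the expectation conditional on the history $\mathcal F_t$.

\begin{lemma}\label{lem:basic}
Let $P$ be closed and convex, with minimum value $0$ and $P\ge\frac\nu2\dist^2$. Let $x_t$ and $W_t\ge0$ be adapted, with $x_0,W_0$ deterministic and $x_t\in\mathrm{dom}\,P$ for $t\ge1$. Let $D_t\ge0$. Suppose that for every $\mathcal F_t$-measurable $p\in\mathrm{dom}\,P$,
\begin{equation}\label{eq:step}
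\E_t\Bigl[\frac{\|x_{t+1}-p\|^2}{2\tau}+W_{t+1}+D_t\Bigr]\le\frac{\|x_t-p\|^2}{2\tau}+W_t+P(p).
\end{equation}
Then $V_t=\frac1{2\tau}\dist(x_t)^2+W_t$ satisfies
\begin{equation}\label{eq:mono}
\E V_{t+1}+\E D_t\le\E V_t .
\end{equation}
Further, fix $\beta\in(0,1)$ and an integer $N\ge0$. Let $p_0$ be the minimizer nearest to $x_0$, and define
\[
p_{t+1}=(1-\beta)p_t+\beta x_{t+1},\qquad
X=\frac1{2\tau}\sum_{t=0}^N\E\|x_{t+1}-p_t\|^2,\qquad S=\sum_{t=0}^N\E P(p_t).
\]
Then
\begin{gather}
\beta(2-\beta)X\le V_0+S,\label{eq:X}\\
\frac1{2\tau}\sum_{t=0}^N\E\bigl[\dist(x_{t+1})^2+\|x_{t+1}-x_t\|^2\bigr]\le6X+\frac{2S}{\nu\tau}+\frac{\dist(x_0)^2}\tau.\label{eq:sumx}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:mono}, let $p$ be the minimizer nearest to $x_t$. Next, $x_{t+1}-p_{t+1}=(1-\beta)(x_{t+1}-p_t)$, so
\[
\|x_{t+1}-p_t\|^2=\|x_{t+1}-p_{t+1}\|^2+\beta(2-\beta)\|x_{t+1}-p_t\|^2 .
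\]
Substitute this in \eqref{eq:step} with $p=p_t$ and sum over $t$ to obtain \eqref{eq:X}. Finally,
\[
\dist(x_{t+1})^2\le2\|x_{t+1}-p_t\|^2+\tfrac4\nu P(p_t),\qquad
\|x_{t+1}-x_t\|^2\le2\|x_{t+1}-p_t\|^2+2\|x_t-p_t\|^2 .
\]
Since $\|x_t-p_t\|\le\|x_t-p_{t-1}\|$ for $t\ge1$, summing gives \eqref{eq:sumx}.
\end{proof}

\section{Common analysis of BPD and SPDC}\label{app:common}

Let $A$ consist of $n$ blocks of rows $A_i$ with $\|A_i\|\le R$, so that $\|A\|\le\sqrt nR$. Let $P(x)=f(Ax)+g(x)$, where $f(z)=\frac1n\sum_i\phi_i(z_i)$ and each $\phi_i$ is a convex, $1/\gamma$-smooth function of a vector. Consider the iteration
\[
\Delta_t=x_t-x_{t-1},\qquad\tilde x_t=x_t+\theta\Delta_t,\qquad
\hat y_{t,i}=\prox_{\sigma\phi_i^*}(y_{t,i}+\sigma A_i\tilde x_t).
\]
The vector $y_{t+1}$ is $y_t$ with one uniformly chosen block replaced by that block of $\hat y_t$, and
\[
u_t=\tfrac1nA^\top y_t,\qquad\zeta_t=A^\top(y_{t+1}-y_t),\qquad
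x_{t+1}=\prox_{\tau g}(x_t-\tau(u_t+\zeta_t)).
\]
The initial state $(x_{-1},x_0,y_0)$ is arbitrary. Put $s=\gamma\sigma$ and $\rho=R\sqrt{\tau\sigma}$, and assume
\begin{equation}\label{eq:cond}
\rho\le\frac{n+1}{4n-2},\qquad\frac{1+(1-1/n)s/2}{1+s/2}\le\theta\le1 .
\end{equation}
The bound on $\rho$ lies in $(1/4,1]$ and equals $1$ for $n=1$. So Theorem \ref{thm:batch} is the case of one block with $R=L$, and Theorem \ref{thm:spdc} is the case of one row per block.

The optimality condition of the dual step is
\begin{equation}\label{eq:v}
A\tilde x_t=v_t+\tfrac1\sigma(\hat y_t-y_t),\qquad\nabla f(v_t)=\tfrac1n\hat y_t,
\end{equation}
where the first equation defines $v_t$.

\paragraph{Normalization.}
Fix a minimizer $x^\star$. Let $y^\star=n\nabla f(Ax^\star)$ and $u^\star=A^\top y^\star/n$, so that $-u^\star\in\partial g(x^\star)$. Replace $\phi_i$, $g$ and $y_t$ by
\[
\phi_i(z)-\phi_i(A_ix^\star)-\ip{y_i^\star}{z-A_ix^\star},\qquad
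g(x)-g(x^\star)+\ip{u^\star}{x-x^\star},\qquad y_t-y^\star .
\]
This preserves \eqref{eq:v} and the primal step, and it changes $P$ to $P-P^\star$. We may therefore assume
\[
f\ge0,\qquad g\ge0,\qquad P^\star=0,\qquad y^\star=0 .
\]
At every minimizer $x$ we now have $g(x)=f(Ax)=0$, and hence $\nabla f(Ax)=0$. In particular $y^\star$ does not depend on the choice of $x^\star$.

A nonnegative $1/(n\gamma)$-smooth function $\psi$, such as $f$ plus a nonnegative constant, satisfies
\begin{equation}\label{eq:sqrt}
\|\nabla\psi(z)\|^2\le\frac2{n\gamma}\psi(z),\qquad
\sqrt{\psi(z+e)}\le\sqrt{\psi(z)}+\frac{\|e\|}{\sqrt{2n\gamma}} .
\end{equation}
The first inequality follows by minimizing the quadratic upper bound on $\psi(z+e)$ over $e$. The second follows by inserting the first into that bound.

\paragraph{One iteration.}
Define
\begin{gather*}
Y_t=\frac{\|y_t\|^2}{2\sigma},\qquad Z_t=\frac{\|\Delta_t\|^2}{2\tau},\qquad J_t=\frac{\|y_{t+1}-y_t\|^2}{2\sigma},\\
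W_t=\bigl(1+\tfrac s2\bigr)Y_t+\ip{u_t}{\Delta_t}+\rho Z_t,\qquad
D_t=g(x_{t+1})+\tfrac12f(v_t)+\tfrac{n-1}{2n}J_t,\\
V_t=\frac{\dist(x_t)^2}{2\tau}+W_t,\qquad
U_t=\frac{\dist(x_t)^2}{2\tau}+\bigl(1+\tfrac s2\bigr)Y_t+Z_t .
\end{gather*}
Since $|\ip{u_t}{\Delta_t}|\le R\|y_t\|\|\Delta_t\|\le\rho(Y_t+Z_t)$ and $\rho\le1$, we have $W_t\ge\frac s2Y_t$ and
\begin{equation}\label{eq:UV}
\frac{\dist(x_t)^2}{2\tau}+\frac\gamma4\|y_t\|^2\le V_t\le2U_t .
\end{equation}
The next lemma is the usual estimate of \citet{CP} and \citet{ZX}, written for an arbitrary comparison point.

\begin{lemma}\label{lem:step}
Inequality \eqref{eq:step} holds for these $W_t$ and $D_t$.
\end{lemma}

\begin{proof}
Let $\xi_t=u_t+\zeta_t$. By \eqref{eq:three},
\begin{equation}\label{eq:a}
g(x_{t+1})+\ip{\xi_t}{\tilde x_t-p}+\ip{\xi_t}{\Delta_{t+1}-\theta\Delta_t}+Z_{t+1}+\frac{\|x_{t+1}-p\|^2}{2\tau}
\le g(p)+\frac{\|x_t-p\|^2}{2\tau}.
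\end{equation}
We have $\E_t\xi_t=A^\top\hat y_t/n$. By \eqref{eq:v} and convexity of $f$,
\begin{align*}
\E_t\ip{\xi_t}{\tilde x_t-p}
&=\ip{\nabla f(v_t)}{v_t-Ap}+\frac{\|\hat y_t\|^2-\|y_t\|^2+\|\hat y_t-y_t\|^2}{2n\sigma}\\
&\ge f(v_t)-f(Ap)+\E_t[Y_{t+1}-Y_t+J_t].
\end{align*}
By \eqref{eq:sqrt},
\begin{equation}\label{eq:Y}
f(v_t)\ge\frac\gamma{2n}\|\hat y_t\|^2=s\bigl(\E_tY_{t+1}-(1-\tfrac1n)Y_t\bigr).
\end{equation}
Apply this to half of $f(v_t)$ and use the lower bound on $\theta$ in \eqref{eq:cond}:
\begin{equation}\label{eq:b}
\E_t\ip{\xi_t}{\tilde x_t-p}\ge\tfrac12f(v_t)-f(Ap)+\bigl(1+\tfrac s2\bigr)(\E_tY_{t+1}-\theta Y_t)+\E_tJ_t .
\end{equation}
Next, $\xi_t=u_{t+1}+(1-\frac1n)\zeta_t$. Only one block changes, so $\|\zeta_t\|\le R\|y_{t+1}-y_t\|$. Hence
\begin{equation}\label{eq:c}
\ip{\xi_t}{\Delta_{t+1}-\theta\Delta_t}\ge\ip{u_{t+1}}{\Delta_{t+1}}-\theta\ip{u_t}{\Delta_t}
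-(1-\tfrac1n)\rho(J_t+Z_{t+1})-\theta\rho(J_t+Z_t).
\end{equation}
Take $\E_t$ in \eqref{eq:a} and insert \eqref{eq:b} and \eqref{eq:c}. By \eqref{eq:cond}, the coefficient of $J_t$ is at least $1-(2-\frac1n)\rho\ge\frac{n-1}{2n}$, and that of $Z_{t+1}$ is $1-(1-\frac1n)\rho\ge\rho$. We obtain \eqref{eq:step} with $\theta W_t$ in place of $W_t$, and $\theta W_t\le W_t$.
\end{proof}

Lemma \ref{lem:basic} now applies. From \eqref{eq:mono} and \eqref{eq:UV} we get $\sum_t\E D_t\le2U_0$, and therefore
\begin{equation}\label{eq:sums}
\sum_{t\ge0}\E[g(x_{t+1})+f(v_t)]\le4U_0,\qquad
(n-1)\sum_{t\ge0}\E J_t\le4nU_0,\qquad
\sum_{t\ge0}\E Y_t\le\frac{6n}sU_0 .
\end{equation}
For the last bound, summing \eqref{eq:Y} gives $\frac sn\sum_t\E Y_t\le sY_0+\sum_t\E f(v_t)$, and $sY_0\le2U_0$.

\paragraph{The moving average.}
The main step is to bound $S$ independently of $N$.

\begin{lemma}\label{lem:avg}
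For $\beta=\frac s{4n(1+s)}$ and every $N$, we have $\beta X\le60U_0$ and $S\le102U_0$.
\end{lemma}

\begin{proof}
Translate the primal variable so that $p_0=0$, shifting the argument of $f$ accordingly. Then $g(0)=f(0)=0$ and $\|x_0\|=\dist(x_0)$. For a random sequence $(b_t)_{t\ge0}$, extended by zero to negative indices, put
\[
(\cM b)_t=\beta\sum_{j=0}^t(1-\beta)^{t-j}b_j,\qquad\tn b^2=\sum_{t=0}^N\E\|b_t\|^2 .
\]
We use three facts about $\cM$.
\begin{itemize}\itemsep0pt
\item[(i)] If $\psi\ge0$ is convex and $\psi(0)=0$, then $\sum_{t\le N}\psi((\cM b)_t)\le\sum_{t\le N}\psi(b_t)$ by Jensen's inequality. In particular $\tn{\cM b}\le\tn b$.
\item[(ii)] If $b$ is a martingale difference sequence, or has one nonzero term, then $\tn{\cM b}\le\sqrt\beta\,\tn b$. Indeed, the cross terms vanish and $\sum_{j\ge0}\beta^2(1-\beta)^{2j}\le\beta$.
\item[(iii)] $\cM$ maps the sequence $b_t-b_{t-1}$ to $(\cM b)_t-(\cM b)_{t-1}=\beta(b_t-(\cM b)_{t-1})$.
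\end{itemize}
Let $x'_0=0$ and $x'_t=x_t$ for $t\ge1$, so that $p=\cM x'$. By (i) and \eqref{eq:sums},
\[
\sum_{t=0}^N\E\bigl[g(p_t)+f((\cM v)_t)\bigr]\le4U_0 .
\]
By \eqref{eq:v}, $Ap-\cM v=A(p-\cM\tilde x)+\frac1\sigma\cM(\hat y-y)$. Apply \eqref{eq:sqrt} to $\psi=g(p_t)+f$, and then Minkowski's inequality, to get
\begin{equation}\label{eq:S}
\sqrt S\le2\sqrt{U_0}+\frac R{\sqrt{2\gamma}}\tn{p-\cM\tilde x}+\frac1{\sqrt{2\sigma ns}}\tn{\cM(\hat y-y)}.
\end{equation}

\emph{The primal term.} We have $\tilde x_t=x'_t+\theta(x'_t-x'_{t-1})+\chi_t$, where $\chi_0=\tilde x_0$, $\chi_1=-\theta x_0$, and $\chi_t=0$ otherwise. Moreover
\[
\|\chi_0\|+\|\chi_1\|\le2\|x_0\|+\|\Delta_0\|\le\sqrt{10\tau U_0}.
\]
By (iii) and (ii), $\tn{p-\cM\tilde x}\le\beta\sqrt{2\tau X}+\sqrt{10\beta\tau U_0}$. Since $R^2\tau\beta/\gamma=\rho^2\beta/s\le\frac14$, the second term in \eqref{eq:S} is at most
\[
\tfrac12\sqrt{\beta X}+\tfrac{\sqrt5}2\sqrt{U_0}.
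\]

\emph{The dual term.} Let $\varepsilon_t=n(y_{t+1}-y_t)-(\hat y_t-y_t)$. Then $\E_t\varepsilon_t=0$ and $\E_t\|\varepsilon_t\|^2=2\sigma n(n-1)\E_tJ_t$. With $y'_t=y_{t+1}$ for $t\ge0$ and $y'_{-1}=0$,
\[
\hat y_t-y_t=n(y'_t-y'_{t-1})-ny_0\mathbf 1_{\{t=0\}}-\varepsilon_t .
\]
By \eqref{eq:sums}, $\tn{y'}^2\le12\sigma nU_0/s$ and $\tn\varepsilon^2\le8\sigma n^2U_0$. Also $\|y_0\|^2\le2\sigma U_0$. Facts (i)--(iii) give
\[
\tn{\cM(\hat y-y)}\le2n\beta\tn{y'}+\sqrt\beta\,\bigl(n\|y_0\|+\tn\varepsilon\bigr)
\le n\sqrt{2\sigma U_0}\,\bigl(2\beta\sqrt{6n/s}+3\sqrt\beta\bigr).
\]
Since $n\beta/s\le\frac14$, the third term in \eqref{eq:S} is at most
\[
\bigl(2\sqrt6\,n\beta/s+3\sqrt{n\beta/s}\bigr)\sqrt{U_0}\le\tfrac{\sqrt6+3}2\sqrt{U_0}.
\]

Altogether $\sqrt S\le6\sqrt{U_0}+\frac12\sqrt{\beta X}$, so $S\le72U_0+\frac12\beta X$. As $\beta\le\frac14$, inequality \eqref{eq:X} gives $\frac74\beta X\le2U_0+S$. Hence $\frac54\beta X\le74U_0$, and both claims follow.
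\end{proof}

\section{Proof of Theorems \ref{thm:batch} and \ref{thm:spdc}}\label{app:main}

Combine \eqref{eq:sumx}, \eqref{eq:sums} and Lemma \ref{lem:avg}, and let $N\to\infty$. This gives
\[
\sum_{t\ge0}\E U_t\le\Bigl(3+\frac{360}\beta+\frac{204}{\nu\tau}+\bigl(1+\tfrac s2\bigr)\frac{6n}s\Bigr)U_0
\le1500\Bigl(n+\frac ns+\frac1{\nu\tau}\Bigr)U_0=TU_0 .
\]
The initial state was arbitrary, and $(x_{t-1},x_t,y_t)$ is a time-homogeneous Markov chain. So the tails $\Sigma_t=\sum_{j\ge t}\E U_j$ satisfy $\Sigma_t\le T\,\E U_t$ for every $t$.

We finish by a classical argument for energy decay \citep[see][]{Komornik}. We have $\Sigma_{t+1}=\Sigma_t-\E U_t\le(1-1/T)\Sigma_t$, and hence $\Sigma_t\le Te^{-t/T}U_0$. Let $k=\lceil T\rceil-1$. For $t\ge k$, inequalities \eqref{eq:mono} and \eqref{eq:UV} give
\[
T\,\E V_t\le\sum_{j=t-k}^t\E V_j\le2\Sigma_{t-k}\le2Te^{1-t/T}U_0 .
\]
For $t<k$ we have $\E V_t\le2U_0\le2e^{1-t/T}U_0$. Since $U_0=C$ when $x_{-1}=x_0$, we conclude that $\E V_t\le6e^{-t/T}C$ for all $t$. By \eqref{eq:UV}, this is the first claim of each theorem.

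For the second claim, \eqref{eq:mono} gives $\E g(x_{t+1})\le\E V_t$. By \eqref{eq:sqrt} at the nearest minimizer,
\[
f(Ax_{t+1})\le\frac{R^2}{2\gamma}\dist(x_{t+1})^2\le\frac{\rho^2}sV_{t+1}.
\]
Thus $\E P(x_{t+1})\le(1+1/s)\E V_t$. \qed

\section{Proof of Lemma \ref{lem:inner}}\label{app:inner}

Write $\|w\|_*^2=w^\top Q^{-1}w$. Since $m\le M$, the parameters satisfy
\[
\beta\le\tfrac12,\qquad\omega\le\tfrac12,\qquad h\omega\nu M=12mM/K^2\le\tfrac14 .
\]
The definition of $\pi$ gives
\begin{equation}\label{eq:pi}
\frac{\|a_i\|_*^2}{n\pi_i}\le2\bar\ell,\qquad\frac{\|a_i\|^2}{n\pi_i}\le2\,\tr H .
\end{equation}
Let $\E_j$ be the expectation given the draws before step $j$. Then $\E_jG_j=Qe_j$. The variance of $G_j$ is at most the second moment of its random part. Using \eqref{eq:pi}, $\delta H\preceq Q$ and $\|Q\|\le\nu+\delta\,\tr H\le\nu M$, we get
\begin{equation}\label{eq:G}
\E_j\|G_j\|_*^2\le(1+2\delta\bar\ell)\|e_j\|_Q^2=m\|e_j\|_Q^2,\qquad
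\E_j\|G_j\|^2\le(\nu+3\delta\,\tr H)\|e_j\|_Q^2=\nu M\|e_j\|_Q^2 .
\end{equation}
For the analysis, set $e_K=x_K-c$ and make one more draw to define $G_K$, $w_{K+1}$ and $r_{K+1}$. Put
\begin{gather*}
\mathcal E=\beta\sum_{j=0}^K\E\|e_j\|_Q^2,\qquad
\mathcal W=\E\|w_{K+1}\|_*^2+\beta\sum_{j=1}^K\E\|w_j\|_*^2,\\
\mathcal Z=\E\|r_{K+1}\|_Q^2+\beta\sum_{j=1}^K\E\|r_j\|_Q^2+\beta\mathcal E .
\end{gather*}

Apply \eqref{eq:three} to each step, with the function $\alpha g$ and step size $h$. Write $x_{j+1}-p=e_{j+1}+(c-p)$, average over $j$, and use the convexity of $g$ and $\beta/h=\nu$. We obtain
\begin{equation}\label{eq:I}
\alpha\,\E[g(\hat x)-g(p)+\ip\xi{\hat x-p}]+I_1+I_2+I_3\le\frac\nu2\bigl(\|x-p\|^2-\E\|x^+-p\|^2\bigr),
\end{equation}
where
\begin{gather*}
I_1=\beta\sum_{j=1}^K\E\ip{w_j}{e_j},\qquad
I_2=\beta\sum_{j=0}^{K-1}\E\Bigl[\omega\ip{G_j}{e_{j+1}}+\frac{\|e_{j+1}-e_j\|^2}{2h}\Bigr],\\
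I_3=\beta\sum_{j=0}^{K-1}\E\ip{w_{j+1}+\omega G_j}{c-p}.
\end{gather*}

\emph{The term $I_1$.} Both $w_j$ and $e_j$ are determined before step $j$. Expanding $\|w_{j+1}\|_*^2$ therefore gives
\[
2\beta(1-\beta)\E\ip{w_j}{e_j}=\E\bigl[\|w_{j+1}\|_*^2-(1-\beta)^2\|w_j\|_*^2-\beta^2\|G_j\|_*^2\bigr].
\]
Sum over $0\le j\le K$, using $w_0=0$ and \eqref{eq:G}, to get $2(1-\beta)I_1\ge\mathcal W-\beta m\mathcal E$. Since $1\le2(1-\beta)\le2$, it follows that $I_1\ge\frac12\mathcal W-\beta m\mathcal E$.

For $j\le K+1$, the vector
\[
w_j-Qr_j=\beta\sum_{l<j}(1-\beta)^{j-1-l}(G_l-Qe_l)
\]
is a sum of martingale differences, so $\E\|w_j-Qr_j\|_*^2\le\beta m\mathcal E$. Hence $\E\|r_j\|_Q^2\le2\E\|w_j\|_*^2+2\beta m\mathcal E$, and $\mathcal Z\le2\mathcal W+5\beta m\mathcal E$. With $\omega=12\beta m$ we conclude that
\begin{equation}\label{eq:I1}
I_1\ge\tfrac14\mathcal Z-\tfrac94\beta m\mathcal E\ge\tfrac14\mathcal Z-\tfrac\omega4\mathcal E .
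\end{equation}

\emph{The term $I_2$.} By Young's inequality, the $j$th expectation in $I_2$ is at least
\begin{align*}
\E\Bigl[\omega\|e_j\|_Q^2-h\omega^2\|G_j\|^2+\frac{\|e_{j+1}-e_j\|^2}{4h}\Bigr]
&\ge\omega\,\E\bigl[\tfrac34\|e_j\|_Q^2+\|e_{j+1}-e_j\|_Q^2\bigr]\\
&\ge\tfrac\omega4\,\E\bigl[\|e_j\|_Q^2+\|e_{j+1}\|_Q^2\bigr].
\end{align*}
The first inequality uses \eqref{eq:G}, $\|Q\|\le\nu M$ and $h\omega\nu M\le\frac14$. Thus $I_2\ge\frac\omega4\mathcal E$, and with \eqref{eq:I1} we have $I_1+I_2\ge\frac14\mathcal Z$.

\emph{The term $I_3$.} Let $b=12(c^+-c)$. Since $\E w_j=Q\,\E r_j$ and $\E G_j=Q\,\E e_j$,
\[
I_3=\E\ip{Qb}{c-p}=6\,\E\|c^+-p\|_Q^2-6\|c-p\|_Q^2-\tfrac1{24}\E\|b\|_Q^2 .
\]
Let $\bar r=\beta\sum_{j=1}^Kr_j$. Summing $\beta e_j=r_{j+1}-r_j+\beta r_j$ gives $\beta\sum_{j=0}^Ke_j=r_{K+1}+\bar r$. Therefore
\[
\hat x-c=\bar r+r_{K+1}-\beta e_0,\qquad b=(1+\omega)\bar r+\omega r_{K+1}-\omega\beta e_K .
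\]
We have $\|\bar r\|_Q^2\le\beta\sum_{j=1}^K\|r_j\|_Q^2$, $\E\|\beta e_j\|_Q^2\le\beta\mathcal E$ and $(1+\omega)^2+2\omega^2\le3$. By the Cauchy--Schwarz inequality, both $\E\|\hat x-c\|_Q^2$ and $\E\|b\|_Q^2$ are at most $3\mathcal Z$. Consequently
\[
I_1+I_2+I_3-6\,\E\|c^+-p\|_Q^2+6\|c-p\|_Q^2\ge\tfrac18\mathcal Z\ge\tfrac1{24}\E\|\hat x-c\|_Q^2 .
\]
Substituting in \eqref{eq:I} proves the lemma. \qed

\section{Proof of Theorem \ref{thm:df}}\label{app:outer}

Subtract a constant from $g$ so that $P^\star=0$. Consider one stage, and let $p$ be the minimizer nearest to $x^{\rm in}$.

\emph{Smoothness.} Since $\tr(Q^{-1}H)\le\bar\ell$, we have $H\preceq\bar\ell Q$. Also $\tilde dH=\bar\ell\delta H\preceq\bar\ell Q$. Hence $mH\preceq3\bar\ell Q$, and $F$ is $(3\tilde\kappa/m)$-smooth in the norm $\|\cdot\|_Q$.

\emph{One iteration.} Condition on the state $(x,c,z,\bar x_t)$ at the start of iteration $t$, and mark updated values by $+$. Let $l(\cdot)=F(v)+\ip{\nabla F(v)}{\cdot-v}$, so that $l\le F$, and let $D=F(z)-l(z)$. We have $\bar x_{t+1}-v=\alpha(\hat x-c)$ and $3\tilde\kappa\alpha^2/(2m)\le\frac1{48}$. Therefore
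\[
F(\bar x_{t+1})\le\alpha l(\hat x)+\eta l(z)+(1-\alpha-\eta)l(\bar x_t)+\tfrac1{48}\|\hat x-c\|_Q^2 .
\]
Use the convexity of $g$ and $l(p)\le F(p)=-g(p)$ to obtain
\begin{equation}\label{eq:outer}
\begin{split}
P(\bar x_{t+1})\le{}&\alpha\bigl[g(\hat x)-g(p)+\ip{\nabla F(v)}{\hat x-p}\bigr]+\tfrac1{48}\|\hat x-c\|_Q^2\\
&+\eta(P(z)-D)+(1-\alpha-\eta)P(\bar x_t).
\end{split}
\end{equation}
The estimate $\xi$ has mean $\nabla F(v)$. By \eqref{eq:pi} and the inequality
\[
\tfrac\gamma2(\phi_i'(a)-\phi_i'(b))^2\le\phi_i(a)-\phi_i(b)-\phi_i'(b)(a-b)
\]
\citep[Theorem 2.1.5]{Nesterov}, its variance satisfies
\[
\E\|\xi-\nabla F(v)\|_*^2\le\frac{2\bar\ell}{Kn}\sum_{i=1}^n\bigl(\phi_i'(a_i^\top v)-\phi_i'(a_i^\top z)\bigr)^2\le\frac{4\tilde\kappa}KD .
\]
The vector $c-p$ does not depend on $\xi$, and $48\alpha^2\tilde\kappa\le\eta K$. So Young's inequality gives
\begin{align*}
\alpha\,\E\ip{\nabla F(v)-\xi}{\hat x-p}&=\alpha\,\E\ip{\nabla F(v)-\xi}{\hat x-c}\\
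&\le12\alpha^2\,\E\|\xi-\nabla F(v)\|_*^2+\tfrac1{48}\E\|\hat x-c\|_Q^2
\le\eta D+\tfrac1{48}\E\|\hat x-c\|_Q^2 .
\end{align*}
Insert this in \eqref{eq:outer} and apply Lemma \ref{lem:inner} conditionally on $\xi$:
\[
\E\bigl[P(\bar x_{t+1})+\Omega(c^+,x^+)\bigr]\le\Omega(c,x)+\eta P(z)+(1-\alpha-\eta)P(\bar x_t).
\]
Moreover $\E P(z^+)=(1-\eta)P(z)+\eta P(\bar x_t)$. Thus $\Psi_t=P(\bar x_t)+P(z)+\Omega(c,x)\ge0$ satisfies, after taking full expectations,
\[
\E\Psi_{t+1}\le\E\Psi_t-\alpha\,\E P(\bar x_t).
\]

\emph{One stage.} Quadratic growth gives $\frac\nu2\|x^{\rm in}-p\|^2\le P(x^{\rm in})$. Strong convexity of the losses and $-\nabla F(p)\in\partial g(p)$ give $\frac\delta2(x^{\rm in}-p)^\top H(x^{\rm in}-p)\le P(x^{\rm in})$. Hence $\|x^{\rm in}-p\|_Q^2\le4P(x^{\rm in})$ and $\Psi_0\le27P(x^{\rm in})$. By convexity,
\[
\E P\Bigl(\frac1N\sum_{t=0}^{N-1}\bar x_t\Bigr)\le\frac{\Psi_0}{\alpha N}\le\frac12P(x^{\rm in}).
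\]
Induction over the stages proves the convergence claim.

\emph{Cost.} An iteration takes $O(K+\eta n)=O(K)$ row operations in expectation, so a stage takes $O(n+K/\alpha)$. We have $K\le25\sqrt{mM}\le25M$ and $K/\eta=\max\{2K,n\}$. Therefore
\[
\frac K\alpha\le2K+K\sqrt{\frac{72\tilde\kappa}m}+\sqrt{\frac{72\tilde\kappa K}\eta}
=O\bigl(K+\sqrt{M\tilde\kappa}+\sqrt{n\tilde\kappa}\bigr).
\]
If $\tilde d\ge\frac12$, then $m\le4\tilde d\le4\tilde\kappa$, and so $K=O(\sqrt{M\tilde\kappa})$. If $\tilde d<\frac12$, then $\delta H\preceq\tilde dQ\preceq\frac12Q$, which gives $Q\preceq2\nu I$. In that case \eqref{eq:scores} yields $\gamma\delta\bar\kappa=\delta\,\tr H/\nu\le2\tilde d<1$, and so $K=O(1)$.

Finally, $M\tilde\kappa=\tilde\kappa+3\tilde d\bar\kappa$. A stage therefore costs $O\bigl(n+\sqrt{n\tilde\kappa}+\sqrt{\tilde d\bar\kappa}\bigr)$ row operations in expectation. \qed

\end{document}
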